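\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Isotropic planes and transforms of minimal surfaces in the 5-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Bolton and Vrancken that a minimal surface in the 5-sphere with non-circular ellipse of curvature has two transforms of the same kind, and that each transform undoes the other. The proof rests on one property of a bundle of isotropic planes, and it allows the ellipse to degenerate to a segment. This generality is needed: an example shows that, contrary to the original statement, the transforms need not preserve non-degeneracy at every point.
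\end{abstract}

\noindent{\bfseries Key words:} {\em Minimal surface, 5-sphere, ellipse of curvature, isotropic plane.}

\noindent{\bfseries Subject class:} 53B25, 53C42.

\section{Introduction}

Let $f:S\to S^5(1)$ be a minimal surface whose ellipse of curvature is neither a circle nor a segment. Each normal space then contains two lines along which the ellipse projects orthogonally onto a circle. Suitable unit vectors $f^+$ and $f^-$ on these lines are the transforms of $f$ defined by Bolton and Vrancken \cite{BV}. Their main result \cite[Theorems 1 and 2]{BV} says that $f^+$ and $f^-$ are minimal immersions with the same conformal structure and the same adapted coordinates as $f$, and that $(f^+)^-=(f^-)^+=f$. The transforms generalise Lawson's polar surface \cite{La}, and they first arose from ruled Lagrangian submanifolds of $\C P^3$ \cite{BV0}. Related transforms have since been found in odd-dimensional spheres \cite{AV}, in other 5-dimensional space forms \cite{Sa}, and for harmonic maps into $S^3$ \cite{DVV}.

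The proof in \cite{BV} uses two moving frames, the integrability conditions of both, and a computer calculation. We shall need none of these. We describe a transform $g$ of $f$ by the condition that $\partial f$ and $\partial^2f-ig$ lie in an isotropic plane $P$ orthogonal to $f$ and $g$. Derivatives of sections of $P$ are then orthogonal to $P$. Three applications of this fact show that $g$ is conformal, that $g$ is minimal, and that the same condition holds with $(g,\bar P,f)$ in place of $(f,P,g)$. This is the whole proof, and it is given in Sections 3 to 5. We do not treat the later applications in \cite{BV} to congruence, Lagrangian submanifolds and bipolar surfaces.

One clause of the original statement needs correcting. It is asserted there that $f^\pm$ has non-degenerate ellipse at every point if $f$ does. In Section 6 we give a counterexample, and prove that the assertion holds on an open dense set. All the other assertions are proved here at every point, with no hypothesis of non-degeneracy, so the transforms can still be iterated indefinitely. (We quote \cite{BV} from the arXiv version of February 2005, and make no claim about the wording of the journal version.)

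The use of isotropic subbundles for minimal surfaces in spheres goes back to Calabi \cite{Ca}, and the two isotropic planes through a null vector of $\C^4$ are familiar from twistor theory \cite{ES}. Our plane $P$ is implicit in the symmetric frame of \cite[Section 4]{BV}, two of whose vectors span it on an open dense set. The idea of telling the two transforms apart by a determinant is also taken from \cite{BV}.

\section{Minimal surfaces and their transforms}

This section fixes the notation, which follows \cite{BV}. Let $S$ be a Riemann surface with local coordinate $z=x+iy$, and put $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Orthogonality in $\C^6$ always refers to the complex \emph{bilinear} extension $(\ ,\ )$ of the inner product of $\R^6$. A subspace is \emph{isotropic} if this form vanishes on it.

A map $f:S\to S^5(1)$ is a conformal immersion when $\partial f\neq0$ and $(\partial f,\partial f)=0$. It is then minimal if and only if $\partial\db f$ is a multiple of $f$ \cite{Ta}. Assume that this holds. Let $II$ be the second fundamental form, and write
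\[
f_2=II(\partial,\partial)=a-ib,
\]
where $a$ and $b$ are real normal vectors. Since $\partial^2f$ is orthogonal to $f$ and $\partial f$, we have
\begin{equation}\label{f2}
\partial^2f-f_2\in\C\,\partial f,\qquad (f_2,f_2)=(\partial^2f,\partial^2f).
\end{equation}
The function $(f_2,f_2)$ is holomorphic, because $\db\partial^2f=\partial(\partial\db f)\in\spn\{f,\partial f\}$.

Up to scale, the ellipse of curvature is the curve $t\mapsto a\cos t+b\sin t$. It is a circle (possibly of radius zero) exactly where $(f_2,f_2)=0$, and we suppose that this never happens. Integrating a fourth root of $-(f_2,f_2)\,dz^4$ then gives, near each point, an \emph{adapted coordinate}, that is, one in which $(f_2,f_2)=-1$. Equivalently,
\begin{equation}\label{ab}
(a,b)=0,\qquad |b|^2=1+|a|^2 .
\end{equation}
The ellipse is \emph{degenerate}, meaning that it is a segment, exactly where $a=0$.

Call a basis $n_1,n_2,n_3$ of a normal space positive if $\det(f,f_x,f_y,n_1,n_2,n_3)>0$, and let $\times$ be the resulting vector product on that space. For $\epsilon=\pm1$, the \emph{transform} $f^\epsilon$ is the smooth unit normal field
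\begin{equation}\label{def}
f^\epsilon=\frac{-b+\epsilon\,a\times b}{|b|^2}.
\end{equation}
Where $a\ne0$, put $|a|=\sinh\phi$ and $N=a\times b/|a\times b|$. Then \eqref{def} becomes
\[
f^\epsilon=-\frac{1}{\cosh\phi}\,\frac{b}{|b|}+\epsilon\tanh\phi\;N,
\]
which is the definition in \cite{BV}. However, \eqref{def} also makes sense where $a=0$.

An adapted coordinate is unique up to $z\mapsto i^kz+c$. Such a change fixes $f^\epsilon$ if $k$ is even, and replaces it by $-f^{-\epsilon}$ if $k$ is odd. So here, as in \cite{BV}, all transforms are taken with respect to one chosen adapted coordinate. Globally this is a choice of square root $dz^2$ of the quartic differential, which can be made on $S$ or on a double cover. All our arguments are local.

\section{A symmetric description of the transforms}

In this section we restate \eqref{def} in terms of isotropic planes, using only linear algebra.

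Let $f,g\in\R^6$ be orthonormal, and let $P\subset\C^6$ be an isotropic complex 2-plane orthogonal to both. Counting dimensions gives $P^\perp=\C f\oplus P\oplus\C g$, so that
\begin{equation}\label{proj}
w\in P^\perp\quad\Longrightarrow\quad w-(w,f)f-(w,g)g\in P .
\end{equation}
Also $P\cap\bar P=0$, since $(u,\bar u)>0$ for $u\neq0$. Hence, for any basis $u,v$ of $P$,
\[
\det(f,\Re u,\Im u,\Re v,\Im v,g)\neq0 .
\]
As $GL(2,\C)$ is connected, the sign of this determinant does not depend on the basis, and we denote it by $\sgn(f,P,g)$. Conjugating $P$ negates two columns, while exchanging $f$ and $g$ is a transposition. Therefore
\begin{equation}\label{sign}
\sgn(g,\bar P,f)=-\sgn(f,P,g).
\end{equation}

\begin{lemma}\label{plane}
Let $f:S\to S^5(1)$ be a conformal minimal immersion with adapted coordinate $z$, let $g$ be a unit normal field, and let $\epsilon=\pm1$. At each point there is a unique isotropic plane $P$ which is orthogonal to $f$ and $g$, contains $\partial f$, and has $\sgn(f,P,g)=\epsilon$. These planes form a smooth bundle, and
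\[
g=f^\epsilon\quad\Longleftrightarrow\quad \partial^2f-ig\in P .
\]
\end{lemma}

\begin{proof}
Let $e$ be a local unit normal field orthogonal to $g$. A vector orthogonal to $f$, $g$ and $\partial f$ has the form $w=\lambda\,\partial f+\mu\,e+\nu\,g\times e$, and then $(w,w)=\mu^2+\nu^2$. So exactly two isotropic planes contain $\partial f$ and are orthogonal to $f$ and $g$, namely
\[
P=\spn\{\partial f,\ e-i\epsilon\,g\times e\},\qquad\epsilon=\pm1 .
\]
These are smooth, and $\sgn(f,P,g)=\epsilon$ because $e,\ g\times e,\ g$ is a positive normal basis.

The complex multiples of $e-i\epsilon\,g\times e$ are the vectors $n-i\epsilon\,g\times n$, with $n$ a real normal vector orthogonal to $g$. By \eqref{f2}, $\partial^2f-ig$ equals $a-i(b+g)$ modulo $\partial f$. It therefore lies in $P$ if and only if $(a,g)=0$ and
\begin{equation}\label{lin}
g+\epsilon\,a\times g=-b .
\end{equation}
The first condition follows from the second, since $(a,b)=0$. The linear map $n\mapsto n+\epsilon\,a\times n$ is injective because $a\times n$ is orthogonal to $n$. It sends $f^\epsilon$ to $-b$, by \eqref{ab} and the identity $a\times(a\times b)=-|a|^2b$. So \eqref{lin} holds if and only if $g=f^\epsilon$.
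\end{proof}

\section{The transforms are minimal}

From now on let $g=f^\epsilon$, and let $P$ be the bundle given by Lemma \ref{plane}. Thus $\partial f$ and
\[
\xi=\partial^2f-ig
\]
are sections of $P$. We shall deduce the properties of $g$ from the next lemma.

\begin{lemma}\label{key}
If $s$ is a section of $P$, then $\partial s$ and $\db s$ lie in $P^\perp$.
\end{lemma}

\begin{proof}
Let $D$ be $\partial$ or $\db$. Since $P\subset P^\perp$, it is enough to consider the members of a local basis $\partial f,v$ of $P$. We have $D\partial f\in P^\perp$, because $\partial^2f=\xi+ig$ and $\db\partial f\in\R f$. Then $(Dv,\partial f)=-(v,D\partial f)=0$ and $(Dv,v)=\frac12D(v,v)=0$, so $Dv\in P^\perp$ as well.
\end{proof}

As $g$ is a unit normal field, its first derivatives are orthogonal to $f$ and $g$. Moreover,
\begin{equation}\label{pair}
(\partial g,\partial f)=-(g,\partial^2f)=-(g,\xi+ig)=-i .
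\end{equation}

We first apply Lemma \ref{key} to $\xi$. Since $\db\partial^2f\in\spn\{f,\partial f\}\subset P^\perp$, we get $i\db g=\db\partial^2f-\db\xi\in P^\perp$. By \eqref{proj},
\begin{equation}\label{dg}
\db g\in P .
\end{equation}
Hence $(\db g,\db g)=0$, while $\partial g\neq0$ by \eqref{pair}. So $g$ is a conformal immersion.

Next, \eqref{dg} and Lemma \ref{key} give $\partial\db g\in P^\perp$. Since $P$ is isotropic, we have $(\partial\db g,f)=-(\db g,\partial f)=0$. By \eqref{proj}, $\partial\db g-(\partial\db g,g)g$ is a real vector in $P$, and is therefore zero. So $g$ is minimal.

Finally, \eqref{dg} and Lemma \ref{key} also give $\db^2g\in P^\perp$. Here
\[
(\db^2g,g)=-(\db g,\db g)=0,\qquad(\db^2g,f)=-(\db g,\db f)=-i,
\]
the last equality being the conjugate of \eqref{pair}. By \eqref{proj}, $\db^2g+if\in P$. Conjugating this and \eqref{dg}, we obtain
\begin{equation}\label{sym}
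\partial g\in\bar P,\qquad\partial^2g-if\in\bar P .
\end{equation}
As $\bar P$ is isotropic and orthogonal to $f$, it follows that $(\partial^2g,\partial^2g)=(if,if)=-1$. By \eqref{f2} applied to $g$, the ellipse of $g$ is nowhere a circle and $z$ is adapted for $g$. We have proved the following.

\begin{theorem}\label{one}
Let $f:S\to S^5(1)$ be a conformal minimal immersion whose ellipse of curvature is nowhere a circle, but is allowed to degenerate. Then $f^+$ and $f^-$ are conformal minimal immersions of $S$ into $S^5(1)$ whose ellipses of curvature are nowhere circles. Every coordinate adapted for $f$ is adapted for both of them.
\end{theorem}

\section{Each transform undoes the other}

By Theorem \ref{one} we may transform $f^+$ and $f^-$ again, using the same adapted coordinate. The result can be read off from \eqref{sym}.

\begin{theorem}\label{two}
Under the hypotheses of Theorem \ref{one}, $(f^+)^-=(f^-)^+=f$ at every point.
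\end{theorem}

\begin{proof}
The map $f$ is a unit normal field along $g=f^\epsilon$. The isotropic plane $\bar P$ is orthogonal to $g$ and $f$, and by \eqref{sym} it contains $\partial g$ and $\partial^2g-if$. By \eqref{sign}, $\sgn(g,\bar P,f)=-\epsilon$. Lemma \ref{plane}, applied to the immersion $g$, now gives $f=g^{-\epsilon}$.
\end{proof}

Thus $f$ belongs to a sequence $(f^p)_{p\in\mathbb Z}$ of conformal minimal immersions with common adapted coordinates, in which $f^0=f$ and $(f^p)^\pm=f^{p\pm1}$.

\section{Points where the ellipse degenerates}

It remains to settle the non-degeneracy clause of \cite[Theorems 1 and 2]{BV}. It is deduced there from the fact that $z$ is adapted for $f^\epsilon$, but \eqref{ab} does not exclude $a=0$. Nothing in this section is needed for Theorems \ref{one} and \ref{two}.

Let $g=f^\epsilon$ as before. By \eqref{def}, $a=0$ at a point if and only if $f_2=ig$ there. So the ellipse of $f$ is degenerate exactly where $\partial^2f-ig\in\C\,\partial f$. By Theorem \ref{two}, the ellipse of $g$ is likewise degenerate exactly where
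\begin{equation}\label{deg}
\partial^2g-if=\kappa\,\partial g\quad\text{for some }\kappa\in\C .
\end{equation}

\begin{theorem}
\begin{enumerate}
\item If $f$ is as in Theorem \ref{one} and its ellipse is non-degenerate on a dense set, then the ellipses of $f^+$ and $f^-$ are non-degenerate on an open dense set.
\item There is a minimal immersion of a disc into $S^5(1)$ whose ellipse is everywhere non-degenerate and non-circular, but whose $(-)$transform has degenerate ellipse along a curve.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Non-degeneracy is an open condition. Suppose that \eqref{deg} holds on a non-empty open set $U$, where $\kappa$ is then smooth. Applying $\db$ and using the minimality of $g$ gives $\db f\in\spn\{g,\partial g\}$. Since $\db f$ is non-zero and orthogonal to $g$, it is a non-zero multiple of $\partial g$. Applying $\db$ again gives $\db^2f\in\spn\{g,\db f\}$. So $a$ and $b$ are both multiples of $g$, and \eqref{ab} forces $a=0$ on $U$. This contradicts the hypothesis.

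2. Let $\omega(x)$ and $\phi(x)$ be the solution near $x=0$ of
\begin{equation}\label{ode}
\omega''=4(e^{-\omega}\cosh2\phi-e^{\omega}),\qquad\phi''=-2e^{-\omega}\sinh2\phi,
\end{equation}
with $\omega(0)=\phi(0)=0$ and $\omega'(0)=\phi'(0)=1$. (These are the equations of \cite[Section 2]{BV} for a surface in $S^4(1)$, except that we let $\phi$ change sign.) Consider the following structure equations for a surface $f$ in $S^4(1)$ with metric $2e^\omega|dz|^2$ and orthonormal normal fields $e_1,e_2$:
\begin{align*}
\partial^2f&=\partial\omega\,\partial f+\sinh\phi\;e_1-i\cosh\phi\;e_2, &
\partial\db f&=-e^\omega f,\\
\partial e_1&=-e^{-\omega}\sinh\phi\;\db f-i\,\partial\phi\;e_2, &
\partial e_2&=ie^{-\omega}\cosh\phi\;\db f+i\,\partial\phi\;e_1 .
\end{align*}
The conjugates of the last two give
\[
\db(\sinh\phi\;e_1-i\cosh\phi\;e_2)=-e^{-\omega}\cosh2\phi\;\partial f .
\]
So the Codazzi equation holds identically, and the Gauss equation is $\partial\db\omega=e^{-\omega}\cosh2\phi-e^\omega$. The Ricci equation says that
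\[
(\db\partial e_1,e_2)=-i(\partial\db\phi+e^{-\omega}\sinh\phi\cosh\phi)
\]
is real. Both hold by \eqref{ode}. By the fundamental theorem of submanifolds \cite[Chapter 1]{DT}, a metric, normal connection and second fundamental form on a disc which satisfy these three equations are realised by an immersion. We thus obtain a conformal minimal immersion $f$ of a disc about $0$ into $S^4(1)\subset S^5(1)$.

The coordinate $z$ is adapted for $f$, and $a=\sinh\phi\;e_1$ vanishes along $x=0$. The normal $N=e_1\times e_2$ is constant, and $g=f^+$ satisfies $(g,N)=\tanh\phi$.

Suppose that \eqref{deg} holds at $z=0$. At that point $\partial\tanh\phi=\frac12$ and $\partial^2\tanh\phi=0$, so pairing \eqref{deg} with $N$ gives $\kappa=0$. Hence $(\partial^2g,\partial f)=0$ at $0$. But $\partial^2f=\partial\omega\,\partial f+ig$ at $0$, so differentiating \eqref{pair} gives
\[
(\partial^2g,\partial f)=-(\partial g,\partial^2f)=i\,\partial\omega=\tfrac i2
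\]
there, a contradiction. So on a smaller disc the ellipse of $g$ is everywhere non-degenerate. By Theorem \ref{one}, $g$ is a minimal immersion with non-circular ellipse. By Theorem \ref{two}, $g^-=f$, and the ellipse of $f$ is degenerate along $x=0$.
\end{proof}

\end{document}
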